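\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\cH{{\mathcal{H}}}
\def\cU{{\mathcal{U}}}
\newcommand\dist{\operatorname{d}}
\newcommand\gr{\operatorname{gr}}
\newcommand\br{\operatorname{br}}
\newcommand\ugr{\overline{\gr}}
\newcommand\lgr{\underline{\gr}}

\begin{document}
\title[Growth rates of unimodular random rooted trees]{The possible growth rates of unimodular random rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35; 05C05, 37A20, 60J80}

\begin{abstract}
We determine all possible triples formed by the branching number, the lower growth and the upper growth of a unimodular random rooted tree of degree at most $d$. When the tree has infinitely many ends, its upper growth is bounded by an explicit function of its branching number, and this bound is optimal. In particular, for such trees the growth exists and equals $1/p_c$ once the upper growth reaches $\sqrt{d-1}$, while every upper growth in $(1,\sqrt{d-1})$ occurs for a leafless tree that has no growth. This sharpens the growth dichotomy of Ab\'ert, Fraczyk and Hayes and answers their three questions on trees in the negative.

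The bound comes from Bernoulli percolation. By solving a convex optimization problem, we find for each $p<p_c$ a set of positive density that meets the cluster of the root in finite expected size. It follows that growth always exists for trees with infinitely many ends, provided that a set of vertices of arbitrarily small density is left uncounted. A second moment estimate then controls the uncounted vertices.
\end{abstract}

\maketitle

\section{Introduction}

Unimodular random rooted graphs are the random rooted graphs that obey the Mass Transport Principle. They include Cayley graphs, clusters of invariant percolations on Cayley graphs and local limits of finite graphs \cite{AL}. In a Cayley graph the lower and upper growth
\[\lgr(G)=\liminf_{n\to\infty}|B(o,n)|^{1/n},\qquad \ugr(G)=\limsup_{n\to\infty}|B(o,n)|^{1/n}\]
agree, and one says that the growth $\gr(G)$ exists. Answering a question of Kaimanovich, Tim\'ar \cite{Timar} built a one ended unimodular tree for which they differ.

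Ab\'ert, Fraczyk and Hayes \cite{AFH} proved that a unimodular tree $T$ of degree at most $d$ does have growth if $\ugr(T)>\sqrt{d-1}$, and that only trees with infinitely many ends can grow this fast. They asked whether growth exists for every bounded degree unimodular tree with infinitely many ends. Later, Mester and Tim\'ar \cite{MT} showed that there is no such threshold for general unimodular graphs, and gave a non-hyperfinite graph without growth. Their examples are not trees.

We settle the problem for trees in the whole range of growth rates. The answer involves a third invariant, the branching number $\br(T)$. By a theorem of Lyons \cite{Lyons} it equals $1/p_c(T)$, where $p_c$ is the critical probability of Bernoulli bond percolation. For $3\leq d<\infty$ and $b\geq 1$ put
\begin{equation}\label{eq:Phi}
\Phi_d(b)=b^{2/(1+\sigma)},\qquad\text{where}\quad \sigma=\min\left\{1,\frac{2\log b}{\log (d-1)}\right\}.
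\end{equation}
We also allow $d=\infty$, meaning that the tree is only assumed to be locally finite, and put $\Phi_\infty(b)=b^2$. The function $\Phi_d$ is continuous and strictly increasing. We have $b<\Phi_d(b)\leq b^2$ for $1<b<\sqrt{d-1}$, and $\Phi_d(b)=b$ for $b\geq\sqrt{d-1}$.

\begin{ithm}\label{thm:main}
Let $(T,o)$ be a unimodular random rooted tree with infinitely many ends and degree at most $d$, where $3\leq d\leq\infty$. Then almost surely
\[\br(T)\leq\lgr(T)\leq\ugr(T)\leq\Phi_d(\br(T)).\]
In particular, $\ugr(T)\leq\lgr(T)^2$. If $\ugr(T)\geq\sqrt{d-1}$, then the growth exists and equals $1/p_c(T)$.
\end{ithm}

Compared with \cite[Theorem 1]{AFH}, this includes the threshold itself, identifies the growth, and gives a bound below the threshold and for unbounded degrees. The next result says that there are no further restrictions. The \emph{spine} of a tree is the union of its bi-infinite simple paths.

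\begin{ithm}\label{thm:sharp}
Let $3\leq d\leq\infty$ and let $b,\gamma_-,\gamma_+$ be real numbers with
\[1<b\leq d-1,\qquad b\leq\gamma_-\leq\gamma_+\leq\Phi_d(b).\]
There is an ergodic unimodular random rooted tree $(T,o)$ of degree at most $d$, with infinitely many ends and no leaves, such that almost surely
\[\br(T)=b,\qquad \lgr(T)=\gamma_-,\qquad \ugr(T)=\gamma_+.\]
If $d<\infty$ and leaves are allowed, the same values are attained by a tree whose spine has growth $b$.
\end{ithm}

For example, there is a unimodular tree with infinitely many ends, all degrees in $\{2,3\}$, lower growth $2^{1/4}$ and upper growth $2^{1/3}$. Thus Question 1 of \cite{AFH}, quoted above, has a negative answer, and so does its leafless version, Question 2. Question 3 asks whether a tree with infinitely many ends inherits the existence and the value of the growth from its spine. By the last sentence of Theorem \ref{thm:sharp}, it need not inherit either.

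The mechanism behind these examples is known in Riemannian geometry. Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1,DPPS2} showed that the volume growth of the universal cover of a negatively curved manifold of finite volume can exceed the critical exponent of the fundamental group, and can fail to exist, when a cusp narrows at a very uneven rate. Our trees are glued from finite pieces that play the role of such cusps.

The proof of Theorem \ref{thm:main} does not use the random walk methods of \cite{AFH}. Its starting point is that, given $T$, the expected size of the $p$-percolation cluster of the root is $\sum_x p^{\dist(o,x)}$. So the equality $\ugr(T)=\br(T)$ amounts to sharpness of the phase transition. Sharpness holds on transitive graphs \cite{AB}, but it fails for unimodular graphs in general \cite{BPT}. We show that for trees with infinitely many ends it holds on a set of positive density. A set of vertices is called \emph{equivariant} if it is defined from the tree measurably and without reference to the root, and its \emph{density} is the probability that it contains the root.

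\begin{ithm}\label{thm:perc}
Let $(T,o)$ be an ergodic unimodular random rooted tree with infinitely many ends and let $0<p<p_c(T)$. There is an equivariant set $A$ of positive density such that
\[\sum_{x\in A}p^{\dist(o,x)}<\infty\quad\text{almost surely.}\]
\end{ithm}

The proof uses a ghost field and a differential inequality, in the tradition of Aizenman and Barsky \cite{AB}. The new ingredient is that the intensity of the field varies from vertex to vertex and is chosen by convex optimization. For the optimal field, all vertices satisfy a common lower bound on the probability of reaching a ghost, and this is what lets us exploit the abundance of ends.

From Theorem \ref{thm:perc} we deduce that the question of \cite{AFH} has a positive answer up to a small set of vertices.

\begin{ithm}\label{thm:essential}
Let $(T,o)$ be an ergodic unimodular random rooted tree with infinitely many ends. For every $\varepsilon>0$ there is an equivariant set $A$ of density at least $1-\varepsilon$ such that
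\[\lim_{n\to\infty}|A\cap B(o,n)|^{1/n}=\br(T)\quad\text{almost surely.}\]
\end{ithm}

One may compare $A$ to an orbit of a non-elementary Kleinian group. The exponential growth rate of such an orbit is a true limit by Roblin \cite{Roblin}, and it is the dimension of the conical limit set by Bishop and Jones \cite{BJ}. To pass from $A$ back to the whole tree, we count pairs of points of $A$ that lie on a common sphere. This step produces the function $\Phi_d$.

The remaining infinite unimodular trees have one or two ends, and their branching number is $1$. The following statement completes the list of possible growth rates. Its upper bounds for $d<\infty$ are \cite[Theorem 4]{AFH}.

\begin{ithm}\label{thm:hyperfinite}
A two ended unimodular random rooted tree has growth $1$, with no assumption on the degrees. For $3\leq d<\infty$, the pairs $(\lgr(T),\ugr(T))$ of ergodic one ended unimodular random rooted trees of degree at most $d$ are exactly the pairs $(\gamma_-,\gamma_+)$ with $1\leq\gamma_-\leq\gamma_+\leq\sqrt{d-1}$.
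\end{ithm}

So at upper growth exactly $\sqrt{d-1}$ the number of ends matters: with infinitely many ends the growth exists, while with one end the lower growth can be $1$.

Section \ref{sec:prelim} fixes notation and collects standard facts. Theorems \ref{thm:perc}, \ref{thm:essential} and \ref{thm:main} are proved in Sections \ref{sec:perc}, \ref{sec:density} and \ref{sec:growth}, respectively. Section \ref{sec:examples} contains the constructions for Theorems \ref{thm:sharp} and \ref{thm:hyperfinite}, and Section \ref{sec:questions} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

This section sets up the language and records the consequences of the Mass Transport Principle that we need. General references are \cite{AL,LP}.

All trees are locally finite, and unimodular trees are assumed to be infinite. We write $B(x,n)$ and $S(x,n)$ for the ball and the sphere of radius $n$ about $x$. For a nonempty set $A\subset V(T)$ let
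\[\lgr(A)=\liminf_{n\to\infty}|A\cap B(o,n)|^{1/n},\qquad \ugr(A)=\limsup_{n\to\infty}|A\cap B(o,n)|^{1/n}.\]
Neither number depends on $o$. For a function $f$ on the vertices and a finite set $K$, put $f(K)=\sum_{x\in K}f(x)$.

A random rooted tree $(T,o)$ is \emph{unimodular} if
\[\E\sum_{x\in V(T)}F(T,o,x)=\E\sum_{x\in V(T)}F(T,x,o)\]
for every Borel function $F\geq0$ of the isomorphism class of a doubly rooted tree. It suffices to check this for $F$ supported on pairs of neighbors \cite[Proposition 2.2]{AL}. The tree is \emph{ergodic} if all events that do not depend on the root have probability $0$ or $1$. Every unimodular law is a mixture of ergodic ones, see \cite[Section 4]{AL}. Almost surely there are one, two or infinitely many ends \cite[Section 6]{AL}.

An \emph{equivariant function} is a Borel function $h$ of the isomorphism class of a rooted tree, and we abbreviate $h(T,x)$ to $h(x)$. Equivariant sets and subforests are defined in the same way. By mass transport, an equivariant set of density zero is almost surely empty. In the ergodic case an equivariant set $A$ of positive density is almost surely nonempty, and $\lgr(A)$, $\ugr(A)$ and $p_c=p_c(T)$ are almost surely constant.

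Let $\omega_p$ be Bernoulli bond percolation on $T$ with parameter $p$, in the usual monotone coupling, and let $K_p(x)$ be the cluster of $x$. The Mass Transport Principle extends to transports that depend on the percolation, since one can first average over the percolation. We use the branching number only through the identity $\br(T)=1/p_c(T)$. Suppose that $x$ is joined to infinity by an open path inside a set $U\subset V(T)$ with positive probability. This probability is at most $p^n|U\cap S(x,n)|$ for every $n$, so
\begin{equation}\label{eq:firstmoment}
\lgr(U)\geq 1/p.
\end{equation}
In particular $\br(T)\leq\lgr(T)$ for every tree. A tree with finitely many ends has $p_c=1$, since only finitely many rays start at a given vertex.

The following standard lemma goes back to H\"aggstr\"om \cite{Haggstrom}. For a subforest $F$ we set $\deg_F(x)=0$ if $x\notin F$.

\begin{lem}\label{lem:forest}
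Let $F$ be an equivariant subforest of a unimodular random rooted tree and let $f\geq 0$ be an equivariant function. Both may depend on the percolation.
\begin{enumerate}
\item Suppose that all components of $F$ are finite almost surely. Let $K$ be the component of $o$, with $K=\{o\}$ if $o\notin F$. Then
\begin{equation}\label{eq:average}
\E f(o)=\E\left[\frac{f(K)}{|K|}\right],
\end{equation}
and $\E\deg_F(o)\leq 2\P(o\in F)$.
\item Suppose that with positive probability some component of $F$ has at least three ends. Then the spine $\Sigma$ of $F$ satisfies $\E\deg_\Sigma(o)>2\P(o\in\Sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{eq:average}, let each vertex $x$ spread the mass $f(x)$ evenly over its component. The degree bound is the case $f=\deg_F$, as a finite tree has average degree less than $2$. In (2), all degrees in $\Sigma$ are at least $2$. The set of vertices of degree at least $3$ in $\Sigma$ is nonempty with positive probability, so it has positive density.
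\end{proof}

Let $(T,o)$ be ergodic with infinitely many ends and let $\Sigma$ be its spine. By part (2),
\begin{equation}\label{eq:beta}
\beta:=\tfrac12\E\deg_\Sigma(o)-\P(o\in\Sigma)>0.
\end{equation}
For $p<p_c$, part (1) applied to the open subgraph of $\Sigma$ gives $p\,\E\deg_\Sigma(o)\leq2\P(o\in\Sigma)$. Hence $p_c<1$, and $\beta$ is finite if $p_c>0$.

\section{A variational method for subcritical percolation}\label{sec:perc}

Here we prove the following quantitative form of Theorem \ref{thm:perc}. Throughout the section, $(T,o)$ is ergodic, has infinitely many ends and satisfies $p_c>0$.

\begin{thm}\label{thm:energy}
For every $0<p<p_c$ there is an equivariant function $h$ with values in $[0,1]$ such that
\[\E h(o)\geq\frac{\beta}{8}(p_c^2-p^2)\qquad\text{and}\qquad \E\Big[h(o)\sum_{x\in V(T)}p^{\dist(o,x)}h(x)\Big]\leq2.\]
\end{thm}

For $u\geq0$ let
\[\varphi(u)=1-e^{-u},\qquad \psi(u)=u-\varphi(u).\]
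The function $\varphi$ is increasing and subadditive. The function $\psi$ is convex, $\psi'=\varphi$, and
\begin{equation}\label{eq:super}
\psi(u+v)-\psi(u)-\psi(v)=\varphi(u)\varphi(v)\geq0.
\end{equation}
Let $\cH$ be the set of equivariant functions with values in $[0,1]$, viewed as a subset of the $L^2$ space of the law of $(T,o)$. It is convex and weakly compact. For $0<p<p_c$, $t>0$ and $h\in\cH$ define
\[\Psi_{p,t}(h)=\E\left[\frac{\psi\big(t\,h(K_p(o))\big)}{|K_p(o)|}\right],\qquad L_t(p)=\sup_{h\in\cH}\Big(t\varphi(t)\,\E h(o)-\Psi_{p,t}(h)\Big).\]
To interpret $\Psi_{p,t}(h)$, place a Poisson number of ghosts with mean $th(x)$ at each vertex $x$. Then $\Psi_{p,t}(h)$ is the density of ghosts minus the density of clusters that contain a ghost.

The functional $\Psi_{p,t}$ is convex, and \eqref{eq:average} gives $|\Psi_{p,t}(h)-\Psi_{p,t}(h')|\leq t\,\E|h(o)-h'(o)|$. Hence it is weakly lower semicontinuous on $\cH$, and the supremum defining $L_t(p)$ is attained. Clearly $0\leq L_t(p)\leq t^2$.

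For the next three lemmas, fix $p$, $t$ and a maximizer $h$, and write $\eta=\varphi(t)$. For neighbors $x,y$ let $K_p(x|y)$ be the cluster of $x$ once the edge $xy$ is deleted. Put
\[\theta(x)=\E\big[\varphi\big(t\,h(K_p(x))\big)\,\big|\,T\big],\qquad m(x,y)=\E\big[\varphi\big(t\,h(K_p(x|y))\big)\,\big|\,T\big].\]

\begin{lem}\label{lem:obstacle}
Almost surely $\theta(x)\geq\eta$ for every vertex $x$.
\end{lem}
\begin{proof}
Let $f=(1-h)1_{\{\theta<\eta\}}$, so that $h+sf\in\cH$ for $0\leq s\leq1$. Write $K=K_p(o)$. By dominated convergence and \eqref{eq:average},
\[\frac{d}{ds}\Big|_{s=0+}\Psi_{p,t}(h+sf)=t\,\E\left[\varphi(t\,h(K))\frac{f(K)}{|K|}\right]=t\,\E[f(o)\theta(o)].\]
Since $h$ is a maximizer, $\E[f(o)(\eta-\theta(o))]\leq0$. So almost surely $\theta(o)\geq\eta$ or $h(o)=1$. In the latter case $h(K)\geq1$, and again $\theta(o)\geq\varphi(t)=\eta$. Thus the set $\{\theta<\eta\}$ has density zero, and it is almost surely empty.
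\end{proof}

The next lemma is where the number of ends enters.

\begin{lem}\label{lem:balanced}
We have $\displaystyle\E\sum_{x\sim o}m(o,x)m(x,o)\geq\frac{\beta p\eta^2}{2}$.
\end{lem}
\begin{proof}
Let $x\sim y$. Since $K_p(x)\subset K_p(x|y)\cup K_p(y|x)$, Lemma \ref{lem:obstacle} and the subadditivity of $\varphi$ give
\begin{equation}\label{eq:twosides}
m(x,y)+m(y,x)\geq\eta.
\end{equation}
Let $z\neq y$ be another neighbor of $x$. If the edge $xy$ is open then $K_p(x|z)\supset K_p(y|x)$, and the state of this edge is independent of $K_p(y|x)$. Hence
\begin{equation}\label{eq:pass}
m(x,z)\geq p\,m(y,x).
\end{equation}
Say that $x$ \emph{points to} $y$ if $m(x,y)<p\eta/2$. In that case $m(y,x)\geq\eta/2$ by \eqref{eq:twosides}, so $m(x,z)\geq p\eta/2$ for all other neighbors $z$ by \eqref{eq:pass}. Therefore each vertex points to at most one neighbor.

Consider the edges of the spine $\Sigma$ at $o$. The expected number of those along which $o$ points to a neighbor is at most $\P(o\in\Sigma)$. By mass transport, the same bound holds for those along which a neighbor points to $o$. So the expected number of edges at $o$ along which neither endpoint points is at least $\E\deg_\Sigma(o)-2\P(o\in\Sigma)=2\beta$. For such an edge $ox$, both $m(o,x)$ and $m(x,o)$ are at least $p\eta/2$, and one of them is at least $\eta/2$ by \eqref{eq:twosides}. Their product is at least $p\eta^2/4$.
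\end{proof}

We also need one half of Russo's formula.

\begin{lem}\label{lem:russo}
We have
\[\liminf_{p'\uparrow p}\frac{\Psi_{p,t}(h)-\Psi_{p',t}(h)}{p-p'}\geq\frac12\,\E\sum_{x\sim o}m(o,x)m(x,o).\]
\end{lem}
\begin{proof}
The configuration $\omega_{p'}$ is obtained from $\omega_p$ by closing each edge independently with probability $\delta=1-p'/p$. This breaks $K=K_p(o)$ into clusters $K^1,\dots,K^N$. Applying \eqref{eq:average} for $\omega_p$ to the function $x\mapsto\psi(t\,h(K_{p'}(x)))/|K_{p'}(x)|$, we obtain
\[\Psi_{p,t}(h)-\Psi_{p',t}(h)=\E\left[\frac1{|K|}\Big(\psi(t\,h(K))-\sum_{i=1}^N\psi(t\,h(K^i))\Big)\right].\]
By \eqref{eq:super} the expression in parentheses is nonnegative. When $xy$ is the only edge of $K$ that gets closed, it equals
\[D(xy):=\varphi\big(t\,h(K_p(x|y))\big)\,\varphi\big(t\,h(K_p(y|x))\big).\]
Given $T$ and $\omega_p$, this event has probability $\delta(1-\delta)^{|K|-2}$. Divide by $p-p'=p\delta$ and let $\delta\to0$. By Fatou's lemma and \eqref{eq:average}, the lower limit in the statement is at least
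\[\frac1p\,\E\Big[\frac1{|K|}\sum_{e\in E(K)}D(e)\Big]=\frac1{2p}\,\E\sum_{x\sim o}1_{\{ox\text{ is open}\}}D(ox).\]
Given $T$, the state of $ox$ and the two clusters $K_p(o|x)$, $K_p(x|o)$ are independent. So the right hand side equals $\frac12\E\sum_{x\sim o}m(o,x)m(x,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Fix $t>0$. The last proof shows that $\Psi_{p,t}(h)$ is nondecreasing in $p$ for every $h\in\cH$, so $L_t$ is nonincreasing on $(0,p_c)$. If $h$ is a maximizer at $p$ and $p'<p$, then
\[L_t(p')-L_t(p)\geq\Psi_{p,t}(h)-\Psi_{p',t}(h).\]
By Lemmas \ref{lem:balanced} and \ref{lem:russo}, $-L_t'(p)\geq\beta p\,\varphi(t)^2/4$ wherever the derivative exists. Lebesgue's theorem on monotone functions now gives, for $p<p_1<p_c$,
\[L_t(p)\geq L_t(p)-L_t(p_1)\geq\int_p^{p_1}-L_t'(s)\,ds\geq\frac\beta8(p_1^2-p^2)\varphi(t)^2.\]
Fix $p$ and let $c=\beta(p_c^2-p^2)/8$. We have shown that $L_t(p)\geq c\,\varphi(t)^2$ for every $t>0$. Consequently a maximizer $h_t$ satisfies
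\begin{equation}\label{eq:ht}
\E h_t(o)\geq c\,\frac{\varphi(t)}{t},\qquad \Psi_{p,t}(h_t)\leq t\varphi(t)\leq t^2.
\end{equation}

Choose $t_i\downarrow0$ such that $h_{t_i}$ converges weakly to some $h\in\cH$. Then $\E h(o)\geq c$. The function
\[\frac{\psi(u)}{u^2}=\int_0^1(1-v)e^{-uv}\,dv\]
increases to $1/2$ as $u\downarrow0$. So for $s>0$ and $t_i\leq s$, \eqref{eq:ht} yields
\[s^{-2}\Psi_{p,s}(h_{t_i})\leq t_i^{-2}\Psi_{p,t_i}(h_{t_i})\leq1.\]
By weak lower semicontinuity, $s^{-2}\Psi_{p,s}(h)\leq1$. Let $s\downarrow0$ and write $K=K_p(o)$. Monotone convergence and \eqref{eq:average} give
\[2\geq\E\left[\frac{h(K)^2}{|K|}\right]=\E[h(o)h(K)]=\E\Big[h(o)\sum_xp^{\dist(o,x)}h(x)\Big].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
With $h$ and $c$ as above, the set $A=\{h\geq c/2\}$ has positive density, and $\sum_{x\in A}p^{\dist(o,x)}$ is almost surely finite on the event $o\in A$. The convergence of this series does not depend on the root, so by ergodicity it holds almost surely.
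\end{proof}

\section{The growth of sets of positive density}\label{sec:density}

In this section we derive Theorem \ref{thm:essential}. We need a way to enlarge a set without changing its growth, and a lower bound that matches Theorem \ref{thm:perc}.

\begin{lem}\label{lem:thicken}
Let $A$ be an equivariant set of positive density in an ergodic unimodular random rooted tree. There are equivariant sets $A^{(1)}\subset A^{(2)}\subset\cdots$ whose union is almost surely $V(T)$, and which all have the same lower and upper growth as $A$.
\end{lem}
\begin{proof}
Let $A^{(j)}$ be the union of all balls that are centered in $A$ and have at most $j$ vertices. Since $A$ is almost surely nonempty, these sets exhaust $V(T)$. The balls in question have radius less than $j$, and concentric balls are nested. Hence
\[|A\cap B(o,n)|\leq|A^{(j)}\cap B(o,n)|\leq j\,|A\cap B(o,n+j)|.\qedhere\]
\end{proof}

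\begin{lem}\label{lem:lower}
Let $(T,o)$ be an ergodic unimodular random rooted tree with infinitely many ends. Every equivariant set $A$ of positive density satisfies $\lgr(A)\geq\br(T)$.
\end{lem}
\begin{proof}
Let $p_c<p'<p<1$. The configuration $\omega_{p'}$ has infinite clusters, and it is a Bernoulli percolation on $\omega_p$ with parameter $p'/p<1$. Therefore some cluster of $\omega_p$ has infinitely many ends. Let $F$ be the spine of $\omega_p$ and let $F_j$ be the subforest of $F$ induced by its vertices in $A^{(j)}$. By monotone convergence and Lemma \ref{lem:forest}(2),
\[\lim_{j\to\infty}\E\deg_{F_j}(o)=\E\deg_F(o)>2\P(o\in F).\]
So $\E\deg_{F_j}(o)>2\P(o\in F_j)$ for some $j$. By Lemma \ref{lem:forest}(1), $F_j$ has an infinite component with positive probability. Now \eqref{eq:firstmoment} and ergodicity give $\lgr(A)=\lgr(A^{(j)})\geq1/p$. Finally let $p\downarrow p_c$.
\end{proof}

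\begin{proof}[Proof of Theorem \ref{thm:essential}]
We may assume $\varepsilon<1$. If $p_c=0$, take $A=V(T)$. Otherwise choose $p_k\uparrow p_c$ with $0<p_k<p_c$. By Theorem \ref{thm:perc} and Lemma \ref{lem:thicken}, for each $k\geq1$ there is an equivariant set $A_k$ of density at least $1-\varepsilon2^{-k}$ with $\ugr(A_k)\leq1/p_k$. The set $A=\bigcap_kA_k$ has density at least $1-\varepsilon$ and $\ugr(A)\leq\br(T)$. Lemma \ref{lem:lower} gives $\lgr(A)\geq\br(T)$.
\end{proof}

\section{Growth of trees with infinitely many ends}\label{sec:growth}

We now prove Theorem \ref{thm:main}. The remaining step is to bound the growth of a tree in terms of the growth of a subset. It requires no assumption on the ends.

\begin{prop}\label{prop:pairs}
Let $(T,o)$ be an ergodic unimodular random rooted tree of degree at most $d$, where $3\leq d\leq\infty$. Every equivariant set $A$ of positive density satisfies $\ugr(T)\leq\Phi_d(\ugr(A))$.
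\end{prop}
\begin{proof}
We may assume that $\ugr(A)$ is finite. Fix $b>\ugr(A)$. For a large enough constant $C$, the vertices $x\in A$ such that
\begin{equation}\label{eq:tempered}
|A\cap B(x,r)|\leq Cb^r\quad\text{for all real }r\geq0
\end{equation}
form a set of positive density. Replacing $A$ by this set, we may assume that \eqref{eq:tempered} holds for every $x\in A$. Let $f_n(y)=|A\cap S(y,n)|$. By mass transport,
\[\E\big[1_A(o)|S(o,n)|\big]=\E f_n(o).\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\E f_n(o)=O\big(\sqrt n\,\Phi_d(b)^n\big).
\end{equation}
Indeed, for $\alpha>\Phi_d(b)$ the series $\sum_n\alpha^{-n}|S(o,n)|$ is then almost surely finite on the event $o\in A$. By ergodicity $\ugr(T)\leq\Phi_d(b)$, and we can let $b\downarrow\ugr(A)$.

Any two points of $S(y,n)$ are within distance $2n$, so $f_n\leq Cb^{2n}$ by \eqref{eq:tempered}. This proves \eqref{eq:goal} for $d=\infty$.

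Suppose that $d<\infty$ and put $q=d-1$, so that spheres of radius $r$ have at most $2q^r$ points. For $0\leq k\leq n$, let $N_k(y)$ be the number of ordered pairs $x,x'\in A\cap S(y,n)$ with $\dist(x,x')=2k$. Then $f_n^2=\sum_{k=0}^nN_k$. We bound close pairs and distant pairs differently. First, for any real $j\geq0$, \eqref{eq:tempered} gives
\[\sum_{k\leq j}N_k(y)\leq Cb^{2j}f_n(y).\]
Second, if the pair $x,x'$ is counted in $N_k(y)$, then $y$ is at distance $n-k$ from the midpoint of the path between $x$ and $x'$. Sending unit mass from $y$ to $x$ for each such pair, we find
\[\E N_k(o)=\E\Big[1_A(o)\sum_{x'\in A\cap S(o,2k)}|S(o,n)\cap S(x',n)|\Big]\leq2Cb^{2k}q^{n-k}.\]
So the finite number $M=(\E f_n(o)^2)^{1/2}$ satisfies $M^2\leq Cb^{2j}M+2C\sum_{j<k\leq n}b^{2k}q^{n-k}$. It follows that
\begin{equation}\label{eq:secondmoment}
\E f_n(o)\leq M\leq Cb^{2j}+\Big(2C\sum_{j<k\leq n}b^{2k}q^{n-k}\Big)^{1/2}.
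\end{equation}
If $b^2\geq q$, take $j=0$. Every term of the sum is at most $b^{2n}$, and \eqref{eq:goal} follows. If $b^2<q$, then $b^2=q^\sigma$ with $\sigma$ as in \eqref{eq:Phi}, and we take $j=n/(1+\sigma)$. Since $n-j=\sigma j$, every term of the sum is at most $b^{2j}q^{n-j}=b^{4j}$. Hence \eqref{eq:secondmoment} is $O(\sqrt n\,b^{2j})$, and $b^{2j}=\Phi_d(b)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By ergodic decomposition we may assume that $(T,o)$ is ergodic. The first two inequalities hold for every tree. The third is Proposition \ref{prop:pairs}, applied to the set given by Theorem \ref{thm:essential} with $\varepsilon=1/2$. If $\br(T)<\sqrt{d-1}$, then $\ugr(T)\leq\Phi_d(\br(T))<\sqrt{d-1}$. So $\ugr(T)\geq\sqrt{d-1}$ forces $\br(T)\geq\sqrt{d-1}$. Then $\Phi_d(\br(T))=\br(T)$ and all three inequalities are equalities.
\end{proof}

\section{Trees with prescribed growth}\label{sec:examples}

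This section proves Theorems \ref{thm:sharp} and \ref{thm:hyperfinite}. We first estimate balls in spherically symmetric trees, and then glue finite trees of this kind along a branching process.

\subsection{Towers}
Fix an integer $q\geq2$. Let $\lambda(0),\dots,\lambda(\ell)$ be a sequence with $\lambda(0)=0$ and all increments in $\{0,1\}$. The \emph{tower} of height $\ell$ and profile $\lambda$ is the finite tree with levels $0,\dots,\ell$ that has a single top vertex at level $\ell$, and in which each vertex at level $j\geq1$ has $q^{\lambda(j)-\lambda(j-1)}$ children at level $j-1$. For an infinite profile, the increasing union of the finite towers is a one ended tree, the tower of height $\ell=\infty$. All degrees are at most $q+1$.

\begin{lem}\label{lem:tower}
Let $x$ be a vertex at level $0$ of a tower and let
\[\Lambda(r)=\max\{\lambda(j)-\lambda(i):0\leq i\leq j\leq\ell,\ 2j-i\leq r\}.\]
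Then $q^{\Lambda(r)}\leq|B(x,r)|\leq(r+1)^2q^{\Lambda(r)}$. Every pair in the maximum satisfies $j\leq r$ and $j-i\leq r/2$.
\end{lem}
\begin{proof}
The ancestor of $x$ at level $j$ has $q^{\lambda(j)-\lambda(i)}$ descendants at level $i$. The ball $B(x,r)$ is the union of these sets of descendants over the pairs with $2j-i\leq r$. For such pairs, $j\leq 2j-i\leq r$ and $2(j-i)\leq 2j-i\leq r$. In particular there are at most $(r+1)^2$ of them.
\end{proof}

Infinite towers are variants of the canopy tree. Such variants were already used in \cite[Section 3.2.1]{BHK} to obtain one ended trees without growth, so the only point below is to prescribe the two rates.

\begin{proof}[Proof of Theorem \ref{thm:hyperfinite}]
The spine of a two ended tree is a bi-infinite path. It is an equivariant set of positive density and growth $1$, so the first claim follows from Proposition \ref{prop:pairs} and ergodic decomposition.

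By \cite[Theorem 4]{AFH}, a one ended unimodular tree of degree at most $d$ has upper growth at most $\sqrt{d-1}$. For the converse, let $q=d-1$ and write $\gamma_\pm=q^{a_\pm}$ with $0\leq a_-\leq a_+\leq1/2$. For $m\geq1$ and $m!\leq i<(m+1)!$, let $s_i=2a_+$ if $m$ is even and $s_i=2a_-$ if $m$ is odd. Take the infinite tower with profile
\[\lambda(j)=\Big\lfloor\sum_{i=1}^j\max\{s_i,i^{-1/2}\}\Big\rfloor=s_1+\dots+s_j+O(\sqrt j).\]
Since $\lambda(j)\geq\sqrt j-1$, we can place the root at level $j$ with probability proportional to $q^{-\lambda(j)}$. The edges between levels $j$ and $j+1$ then have weight $q^{-\lambda(j)}$ in either direction, so this law is unimodular. It is ergodic, as the underlying tree is deterministic.

The last assertion of Lemma \ref{lem:tower} and the pair $(i,j)=(0,\lfloor r/2\rfloor)$ show that
\[a_-r-o(r)\leq\Lambda(r)\leq a_+r+o(r).\]
For $r=(m+1)!-1$, all but $o(r)$ of the numbers $s_1,\dots,s_r$ are equal. The same reasoning then gives $\Lambda(r)=a_+r+o(r)$ for even $m$ and $\Lambda(r)=a_-r+o(r)$ for odd $m$. By Lemma \ref{lem:tower}, the lower and upper growth are $\gamma_-$ and $\gamma_+$.
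\end{proof}

\subsection{Gluing blocks}
A \emph{block} is a finite tree $H$ together with a set $P(H)$ of at least two leaves, called \emph{ports}, such that the automorphisms of $H$ preserving $P(H)$ act transitively on $P(H)$. For any port $x$ put
\[v_H(r)=|B_H(x,r)|,\qquad W_H(z)=\sum_{y\in P(H)\setminus\{x\}}z^{\dist(x,y)}.\]
The subtree spanned by the ports is again a block, denoted $H^\circ$. We use two basic blocks in which all leaves are ports: the single edge $I$, with $W_I(z)=z$, and the star $X$ with $q+1$ leaves, with $W_X(z)=qz^2$.

Given $\gamma_-\leq\gamma_+$, set $\gamma_n=\gamma_+$ if $n$ is a factorial and $\gamma_n=\gamma_-$ otherwise.

\begin{prop}\label{prop:glue}
Let $1<b<\sqrt q$ and $b\leq\gamma_-\leq\gamma_+<\infty$. Suppose that there are a constant $C$ and blocks $H_n$, $n\geq n_0$, such that
\begin{enumerate}
\item[(B1)] $|V(H_n)|\leq Cn|P(H_n)|$, $\ |V(H_n)|\leq C^n$ and $W_{H_n}(1/b)\leq Cn$;
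\item[(B2)] $v_{H_n}(r)\leq C(r+1)^2\gamma_n^r$ for all $r$, and $v_{H_n}(n)\geq\gamma_n^n/C$;
\item[(B3)] $v_{H_n}(r)\leq C(r+1)^2b^r$ for $r\leq n/C$.
\end{enumerate}
Then there is an ergodic unimodular random rooted tree $(T,o)$, obtained from copies of $I$, $X$ and the $H_n$ by identifying all ports in pairs, with $\br(T)=b$, $\lgr(T)=\gamma_-$ and $\ugr(T)=\gamma_+$. If in addition
\begin{enumerate}
\item[(B4)] $v_{H_n^\circ}(r)\leq C(r+1)^2b^r$ for all $n$ and $r$,
\end{enumerate}
then the spine of $T$ has growth $b$.
\end{prop}

\begin{proof}
Enlarging $C$, we may assume that $|V(X)|\leq C$.

\emph{The law of a block.} Put $\pi(H_n)=\varepsilon n^{-3}$ for a small $\varepsilon>0$, and divide the remaining probability between $I$ and $X$. Let $W=\sum_H\pi(H)W_H$. By (B1), the blocks $H_n$ contribute at most $2C\varepsilon$ to $W(1/b)$. Since $W_I(1/b)<1<W_X(1/b)$, for small $\varepsilon$ the division can be made so that
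\begin{equation}\label{eq:critical}
W(1/b)=1.
\end{equation}
For small $\varepsilon$ we then also have
\begin{equation}\label{eq:mu}
\mu:=\pi(I)+q\pi(X)\geq b(1-2C\varepsilon)>1.
\end{equation}

Define a random \emph{half-tree} $\cU$ as follows. Generation $0$ consists of a single vertex $\rho$. To each vertex of generation $j$ attach an independent block of law $\pi$ by one of its ports. The other ports of these blocks form generation $j+1$. The generation sizes are nondecreasing, and they tend to infinity almost surely because $\pi(X)>0$. Given the first $j$ generations, the subtrees that start in generation $j$ are independent copies of $\cU$. Hence:
\begin{itemize}
\item[$(*)$] if $\cU$ has some property with positive probability, then almost surely the subtree starting at some port of $\cU$ has that property.
\end{itemize}

\emph{Unimodularity.} Let $T_H$ be the block $H$ with an independent copy of $\cU$ attached at each port. Let $w(x)=1/2$ for the ports of $H$ and $w(x)=1$ for its other vertices. The measure
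\[\nu=\sum_H\frac{\pi(H)}{|P(H)|}\sum_{x\in V(H)}w(x)\operatorname{Law}(T_H,x)\]
is finite by (B1). We claim that summing over the neighbors of the root turns $\nu$ into
\[\sum_H\frac{\pi(H)}{|P(H)|}\sum_{\substack{x,y\in V(H)\\x\sim y}}\operatorname{Law}(T_H,x,y).\]
This is clear for the terms in which $x$ is not a port. The remaining part of $\nu$ is half the law of two independent copies of $\cU$ joined at their roots. By symmetry the two edges at the root contribute equally, so we may count only the edge in $H$, with doubled weight. This proves the claim. The last displayed measure is symmetric in $x$ and $y$, so the normalization of $\nu$ is unimodular.

We show that the asserted values hold $\nu$-almost surely. One can then pass to an ergodic component. Since $T_H$ consists of a finite block and finitely many copies of $\cU$, it is enough to study $\cU$, provided that its lower growth is attained along a deterministic sequence of radii.

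\emph{The branching number.} Perform $p$-percolation on $\cU$ and average over both the tree and the percolation. The ports joined to $\rho$ form a Galton--Watson process with mean offspring $W(p)$. By \eqref{eq:critical} it is subcritical for $p<1/b$, so $p_c(\cU)\geq1/b$ almost surely. For $p>1/b$ it is supercritical, so $p_c(\cU)\leq p$ with positive probability, and by $(*)$ almost surely. Thus $\br(\cU)=b$.

\emph{Upper bounds on balls.} Let $u_s$ be the expected number of ports at distance $s$ from $\rho$. The expected sum of $b^{-\dist(\rho,y)}$ over the vertices $y$ of generation $j$ is $W(1/b)^j=1$. Ports at distance $s$ lie in generations $j\leq s$, so $u_s\leq(s+1)b^s$. Put $\bar v=\sum_H\pi(H)v_H$. Each new block is independent of the earlier ones, and therefore
\begin{equation}\label{eq:renewal}
\E|B_{\cU}(\rho,r)|\leq\sum_{s=0}^r(s+1)b^s\,\bar v(r-s).
\end{equation}
By (B2) this is at most $C(r+1)^4\gamma_+^r$. Markov's inequality and the Borel--Cantelli lemma give $\ugr(\cU)\leq\gamma_+$.

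Next let $r_m=\lfloor m!\sqrt m\rfloor$ with $m$ large, and let $r\leq r_m$. We bound $v_{H_n}(r)$ in three cases. If $n$ is not a factorial, (B2) gives $C(r+1)^2\gamma_-^r$. If $n\leq m!$, (B1) gives $C^{m!}=e^{o(r_m)}$. If $n\geq(m+1)!$, then $r\leq n/C$ and (B3) gives $C(r+1)^2b^r$. Hence $\bar v(r)\leq e^{o(r_m)}\gamma_-^r$ uniformly in $r\leq r_m$, and \eqref{eq:renewal} yields
\[\E|B_{\cU}(\rho,r_m)|\leq e^{o(r_m)}\gamma_-^{r_m}.\]
By Borel--Cantelli again, $\limsup_m|B_{\cU}(\rho,r_m)|^{1/r_m}\leq\gamma_-$ almost surely.

\emph{Lower bounds on balls.} Let $Z_j$ count the vertices of generation $j$ that are reached from $\rho$ through copies of $I$ and $X$ only. They lie within distance $2j$ of $\rho$. By \eqref{eq:mu}, $(Z_j)$ is a Galton--Watson process with bounded offspring of mean $\mu>1$. Fix $1<\tau<\mu$. With positive probability $Z_j\geq\tau^j$ for all large $j$. For $j=\lceil\sqrt n\rceil$, the probability that $Z_j\geq\tau^j$ and yet none of these $Z_j$ vertices receives the block $H_n$ is at most $\exp(-\varepsilon n^{-3}\tau^{\sqrt n})$. This is summable in $n$. So with positive probability, for all large $n$, a copy of $H_n$ is attached within distance $2\lceil\sqrt n\rceil$ of $\rho$. By $(*)$ and (B2), almost surely there is an $R$ such that
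\[\big|B_{\cU}\big(\rho,n+2\lceil\sqrt n\rceil+R\big)\big|\geq\gamma_n^n/C\quad\text{for all large }n.\]
Hence $\lgr(\cU)\geq\gamma_-$ and $\ugr(\cU)\geq\gamma_+$.

\emph{The spine.} Each port separates $T$ into two infinite parts, so the spine is obtained by replacing every block $H$ with $H^\circ$. This does not change $W$, so the spine has branching number $b$. Under (B4), inequality \eqref{eq:renewal} for the blocks $H^\circ$ shows that its upper growth is at most $b$. So its growth is $b$.
\end{proof}

\subsection{The choice of blocks}
It remains to find blocks that look thin from a port at radii much smaller than $n$, but have about $\gamma_n^n$ vertices within radius $n$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A tree with branching number $b>1$ has infinitely many ends, so this property needs no separate check.

Let $d<\infty$ and $q=d-1$. If $b\geq\sqrt q$, then $\gamma_-=\gamma_+=b$. In this case take the unimodular Galton--Watson tree \cite[Example 1.1]{AL} with offspring law of mean $b$ supported on $\{1,q\}$. It is its own spine, and its growth and branching number are almost surely $b$, see \cite[Chapter 5]{LP}.

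Now let $b^2=q^\sigma$ with $0<\sigma<1$, so that $\Phi_d(b)=q^{\sigma/(1+\sigma)}$. For large $n$ put $k=\lfloor n\log_q\gamma_n\rfloor\geq1$. The hypothesis $\gamma_n\leq\Phi_d(b)$ gives $k\leq n\sigma/(1+\sigma)$. Thus
\begin{equation}\label{eq:k}
q^k\leq\gamma_n^n<q^{k+1},\qquad k\leq\sigma(n-k),\qquad n-2k\geq\frac{1-\sigma}{1+\sigma}\,n.
\end{equation}
We regard a finite tower as a block whose ports are the $q^{\lambda(\ell)}$ vertices at level $0$. It has at most $(\ell+1)q^{\lambda(\ell)}$ vertices. If $\lambda(j)\leq\sigma j$ for all $j$, then this block $H$ satisfies
\begin{equation}\label{eq:Wtower}
W_H(1/b)\leq\sum_{j=1}^{\ell}q^{\lambda(j)}b^{-2j}\leq\ell.
\end{equation}

\emph{Trees without leaves.} Let $H_n$ be the tower of height $\ell=n-k$ with profile
\[\lambda(j)=\max\{0,\,j-(n-2k)\}.\]
This is the complete $q$-ary tree of depth $k$, with a path of length $n-2k$ attached to each leaf. The profile is convex and $\lambda(\ell)=k\leq\sigma\ell$, so $\lambda(j)\leq\sigma j$ for all $j$. Hence (B1) follows from \eqref{eq:Wtower}. In the notation of Lemma \ref{lem:tower}, $\Lambda(r)=0$ for $r\leq n-2k$, and
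\[\Lambda(r)=\min\left\{k,\left\lfloor\frac{r-n+2k}{2}\right\rfloor\right\}\leq\frac{kr}{n}\qquad\text{for }r\geq n-2k.\]
In particular $\Lambda(n)=k$. Together with \eqref{eq:k}, this gives (B2) and (B3). All leaves of the blocks are ports, so the tree given by Proposition \ref{prop:glue} has no leaves. Its degrees are at most $q+1=d$.

\emph{Trees whose spine has growth $b$.} Take instead the tower of height $\ell=n-k-1$ with profile $\lambda(j)=\lfloor\sigma j\rfloor$. Form $H_n$ by joining its top vertex by an edge to the root of a complete $q$-ary tree of depth $k$. The ports are still the vertices at level $0$ of the tower, and the degrees are at most $d$. By \eqref{eq:k} there are at least $q^{k-1}$ ports, while the added tree has at most $2q^k$ vertices. So (B1) again follows from \eqref{eq:Wtower}.

For the tower we have $\Lambda(r)\leq\sigma r/2+1$, so it contributes at most $q(r+1)^2b^r$ to $v_{H_n}(r)$. This gives (B4), since $H_n^\circ$ lies in the tower. It also gives (B3), since the added tree is at distance $n-k>n/2$ from the ports. The added tree contributes at most
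\[2q^{\min\{k,\,r-n+k\}}\leq2q^{kr/n}\leq2\gamma_n^r\]
to $v_{H_n}(r)$, and at least $q^k$ to $v_{H_n}(n)$. This gives (B2), and Proposition \ref{prop:glue} applies.

\emph{Unbounded degrees.} Let $d=\infty$, so that $\gamma_+\leq b^2$, and fix an integer $q>b^2$. Let $H_n$ consist of $\lfloor\gamma_n^n\rfloor$ paths of length $n-1$ that share one endpoint, the other endpoints being the ports. Then $|V(H_n)|\leq n|P(H_n)|\leq n\gamma_n^n$ and $W_{H_n}(1/b)\leq\gamma_n^nb^{-2(n-1)}\leq b^2$. Moreover $v_{H_n}(r)=r+1$ for $r<n$, and $v_{H_n}(n)\geq\lfloor\gamma_n^n\rfloor$. So (B1)--(B3) hold for large $n$, and Proposition \ref{prop:glue} gives a leafless tree with the required values.
\end{proof}

\section{Questions and further directions}\label{sec:questions}

Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:hyperfinite} describe the possible growth rates under an upper bound on the degrees. The leafless examples without growth contain arbitrarily long paths of vertices of degree $2$, so a lower bound on the degrees may change the answer.

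\begin{que}
Which triples $(\br(T),\lgr(T),\ugr(T))$ occur for unimodular random rooted trees with all degrees between $d_0$ and $d$, where $3\leq d_0<d$?
\end{que}

The inequality $\ugr(G)\leq\ugr(A)^2$ of Proposition \ref{prop:pairs} holds, with the same proof, for every ergodic unimodular graph $G$. In contrast, Section \ref{sec:perc} relies on the independence of the two sides of an edge. The analogy with Kleinian groups suggests that negative curvature may be enough for a version of Theorem \ref{thm:essential}.

\begin{que}
Let $(G,o)$ be an ergodic, non-hyperfinite, Gromov hyperbolic unimodular random rooted graph of bounded degree. Are there equivariant sets $A$ of density arbitrarily close to $1$ for which $\lim_n|A\cap B(o,n)|^{1/n}$ exists?
\end{que}

\end{document}
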